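\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{subsection}
\newcommand{\np}{\par\medskip\noindent}
\newcommand{\bpoint}[1]{\par\vspace{3mm}\refstepcounter{subsection}\noindent{\bf\thesubsection. #1.} }
\newcommand{\tpoint}[1]{\par\vspace{3mm}\refstepcounter{equation}\noindent{\em #1} (\theequation) --- }
\newcommand{\mainthm}[1]{\par\vspace{3mm}\noindent{\em Theorem #1 ---} }
\newcommand{\bpf}{\np{\em Proof.} }
\newcommand{\epf}{\qed\par\medskip}
\renewcommand{\labelenumi}{({\em\alph{enumi}})}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\Osh}{\mathcal O}
\newcommand{\Lsh}{\mathcal L}
\newcommand{\Ish}{\mathcal I}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}
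\pagestyle{plain}
\title{Cup products of line bundles on complex tori and Mumford--Koizumi bounds in higher cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_1,\ldots,L_k$ be line bundles on a complex torus, with tensor product $L$. We study the cup product from
the cohomology of their translates to the cohomology of the product of the translates. For arbitrary line bundles
we give a numerical condition which is necessary and sufficient for some such map to be nonzero. For nondegenerate
line bundles whose indices add, Grieve proved that the cup product of the $n$-th powers is surjective when $n$ is
large. We find the exact range of $n$: it is governed by the basepoint-freeness threshold of one ample rational
class. In particular every $n$ greater than the exponent of $K(L)$ works, and this bound is sharp. The map is
already nonzero for $n\geq 2$. Finally, an abelian variety admits a surjectivity bound valid for all pairs of line
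bundles if and only if its nef cone is rational polyhedral.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\bpoint{Main problems}
Let $X$ be a complex torus and let $L_1,\ldots,L_k$, $k\geq2$, be line bundles on $X$. Fix degrees $d_j$ with
$H^{d_j}(X,L_j)\neq0$, and put $L=L_1\otimes\cdots\otimes L_k$ and $d=\sum d_j$. Each point
$x=(x_1,\ldots,x_k)$ of $X^k$ gives a map
\begin{equation}\label{eq:cup}
\cup_x\colon\ \bigotimes_{j=1}^k H^{d_j}(X,t_{x_j}^*L_j)\longrightarrow
H^d\Bigl(X,\bigotimes_{j=1}^k t_{x_j}^*L_j\Bigr),
\end{equation}
where $t$ denotes translation. The translates of $L_j$ are exactly its twists by $\Pic^0(X)$ which have nonzero
cohomology, so these maps account for all twists of interest.

\np
For powers of a single ample line bundle $\Theta$ the behaviour of \eqref{eq:cup} is classical. Mumford \cite{M1}
and Koizumi \cite{Ko} showed that the multiplication of sections of translates of $\Theta^m$ and $\Theta^n$ is
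surjective for $m\geq2$ and $n\geq3$. Jiang and Pareschi \cite{JP} refined this by means of a real invariant
$\beta(\Theta)\leq1$, the basepoint-freeness threshold.

\np
Maps between higher cohomology groups were studied by Grieve \cite{G}. He considers two nondegenerate line
bundles on an abelian variety whose product is nondegenerate, with index equal to the sum of their indices. He
proves that, once both bundles are replaced by a sufficiently high power, all the maps \eqref{eq:cup} are
surjective. He also exhibits families in which $\cup_x$ is zero along a curve. To our knowledge no explicit value
of the required power has been found. We address the two questions left by this work.

\np
{\bf Problem I.} For which line bundles, and for which $x$, is $\cup_x$ nonzero?

\np
{\bf Problem II.} In Grieve's setting, which powers make $\cup_x$ surjective? Is there a bound which, like that
of Mumford and Koizumi, does not depend on the line bundles?

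\bpoint{Solution of Problem I}\label{sec:solI}
For a line bundle $M$ write $H_M$ for its Hermitian form, $i(M)$ for the number of negative eigenvalues of $H_M$,
and $r(M)$ for the dimension of its radical. The bundle is {\em nondegenerate} if $r(M)=0$. Let $r_0$ be the
dimension of the intersection of the radicals of $H_{L_1},\ldots,H_{L_k}$.

\mainthm{I} For arbitrary line bundles on any complex torus, $\cup_x$ is nonzero for some $x$ if and only if
\begin{equation}\label{eq:criterion}
d\ \leq\ i(L)+r(L)\ =\ r_0+\sum_{j=1}^k i(L_j).
\end{equation}

\np
Call $(L_1,\ldots,L_k)$ {\em additive} if the $L_j$ and $L$ are nondegenerate and $i(L)=\sum i(L_j)$. For $k=2$
this is Grieve's hypothesis. In the additive case necessarily $d_j=i(L_j)$. Let $\Delta\subset X^k$ be the
diagonal, let $Y\subset X^k$ be the subtorus with tangent space
$$\Bigl\{(v_1,\ldots,v_k)\ \Big|\ \sum_j H_{L_j}(v_j,\,\cdot\,)=0\Bigr\},$$
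and let $N$ be the restriction of $L_1\boxtimes\cdots\boxtimes L_k$ to $Y$. We will see that $X^k=\Delta+Y$. Up to
isomorphism $\cup_x$ depends only on $x$ modulo $\Delta$, so it is enough to consider points of $Y$.

\mainthm{II} Let $(L_1,\ldots,L_k)$ be additive.
\begin{enumerate}
\item The line bundle $N$ is ample. For $y\in Y$, the map $\cup_y$ is zero if and only if $y$ is a base point
of $N$.
\item For every $n\geq2$ the cup product of $(L_1^n,\ldots,L_k^n)$ is nonzero for all $x$.
\end{enumerate}

\bpoint{Solution of Problem II}
In the additive case the projection $f\colon Y\to Z:=X^k/\Delta$ is an isogeny. Hence there is a unique ample
class $P\in\NS(Z)_\QQ$ with $f^*P=H_N$. If $k=2$ we identify $Z$ with $X$ by $x_1-x_2$, and then
\begin{equation}\label{eq:harmonic}
P=\bigl(H_{L_1}^{-1}+H_{L_2}^{-1}\bigr)^{-1}.
\end{equation}
The definition of the threshold $\beta(P)$ is recalled in \S\ref{sec:beta}.

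\mainthm{III} Let $(L_1,\ldots,L_k)$ be additive and let $n\geq1$. The cup product of $(L_1^n,\ldots,L_k^n)$ is
\begin{enumerate}
\item surjective for all $x$ if and only if $n>\beta(P)$;
\item surjective for general $x$ if and only if $n\geq\beta(P)$.
\end{enumerate}

\np
This leads to a bound which can be read off from $L$. Let $K(L)$ be the finite group of points $x\in X$ with
$t_x^*L\cong L$, and let $e(L)$ be its exponent. Thus $e(L)$ is the largest entry in the type of $L$.

\mainthm{IV} Let $(L_1,\ldots,L_k)$ be additive.
\begin{enumerate}
\item The cup product of $(L_1^n,\ldots,L_k^n)$ is surjective for all $x$ if $n\geq e(L)+1$, and for general $x$
if $n=e(L)$.
\item Both bounds are sharp for every value of $e(L)$, already for maps $H^1\otimes H^1\to H^2$ on the square of
any elliptic curve.
\end{enumerate}

\np
If $L_1=L_2$ is a principal polarization then $e(L)=2$, and ({\em a}) returns the classical bound $n\geq3$.

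\bpoint{Uniform bounds}
Theorem II({\em b}) is uniform in the line bundles, whereas Theorem IV({\em b}) shows that no surjectivity bound
can depend on the dimension alone. We also determine when there is a bound depending only on $X$.

\mainthm{V} The following conditions on a complex abelian variety $X$ are equivalent.
\begin{enumerate}
\item There is an $n\geq1$ such that, for every additive pair $(L_1,L_2)$ and every $x$, the cup product of
$(L_1^n,L_2^n)$ is surjective.
\item $X$ is isogenous to a product of pairwise non-isogenous abelian varieties of Picard number one.
\end{enumerate}

\np
By a theorem of Bauer \cite{B}, condition ({\em b}) says that the nef cone of $X$ is rational polyhedral.

\bpoint{Other results and scope}
A complex torus which carries an additive collection is projective (Corollary \ref{cor:projective}), and every
subcollection of an additive collection is additive (Corollary \ref{cor:sub}). Surjectivity is treated only for
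nondegenerate bundles. We work over the complex numbers throughout, whereas Grieve's asymptotic theorem also
covers positive characteristic.

\section{Notation and background results}

\bpoint{Notation and conventions}
For a complex torus $A$ we write $A=V_A/\Lambda_A$ and $\widehat A=\Pic^0(A)$. We identify $\NS(A)$ with the
Hermitian forms on $V_A$ whose imaginary part is integral on $\Lambda_A$. For a line bundle $M$ let
$\varphi_M\colon A\to\widehat A$ be the homomorphism $a\mapsto t_a^*M\otimes M^{-1}$. Its kernel is $K(M)$, and
the identity component $K(M)^0$ has the radical of $H_M$ as tangent space. If $M$ is nondegenerate then
$\varphi_M$ is an isogeny, and we put $h(M)=|\chi(M)|$.

\np
If $g\colon A'\to A$ is an isogeny then $g_*\Osh_{A'}$ is the direct sum of the line bundles in the kernel of
$\widehat g$. Hence, for any coherent sheaf $F$ on $A$,
\begin{equation}\label{eq:isogeny}
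H^j(A',g^*F)=\bigoplus_{\eta\in\ker\widehat g}H^j(A,F\otimes\eta).
\end{equation}
In particular $g^*$ is injective on cohomology.

\bpoint{Cohomology of line bundles}\label{sec:coh}
We use the following standard facts; see \cite[Chapters 3, 4 and 6]{BL}. A line bundle $M$ on $A$ has nonzero
cohomology if and only if it is trivial on $K(M)^0$. In that case $M$ is pulled back from a nondegenerate bundle
on $A/K(M)^0$, and $H^j(A,M)\neq0$ exactly for $i(M)\leq j\leq i(M)+r(M)$. For nondegenerate $M$ the one nonzero
group has dimension $h(M)$. The ring $H^*(A,\Osh)$ is the exterior algebra on $H^1(A,\Osh)$. If $M$ is ample then
$H^0(A,M)$ is an irreducible representation of the theta group of $M$, and $M^n$ has no base points for $n\geq2$.

\np
We also need the direct images of the Poincar\'e bundle on $T\times\widehat T$, where $T$ is a complex torus of
dimension $r$. Under the projection to $\widehat T$ they vanish in degrees other than $r$, and in degree $r$ one
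obtains the structure sheaf of the origin \cite[\S13]{M2}, \cite[Theorem 3.15]{Ke}.

\tpoint{Lemma}\label{lem:LH}
Let $p\colon A\to A'$ be a surjective homomorphism of complex tori, let $M$ be a line bundle on $A'$, and let $U$
be a complement to $p^*H^1(A',\Osh)$ in $H^1(A,\Osh)$. Then the map
$$H^*(A',M)\otimes\textstyle\bigwedge^*U\longrightarrow H^*(A,p^*M),\qquad c\otimes u\mapsto p^*c\cup u,$$
is injective. It is bijective if $\ker p$ is connected.

\bpf
Suppose that $\ker p$ is connected. Then $\bigwedge^jU$ restricts isomorphically onto $H^j(F,\Osh_F)$ for each
fibre $F$ of $p$. These classes therefore define an isomorphism
$\bigoplus_j\Osh_{A'}\otimes\bigwedge^jU[-j]\to Rp_*\Osh_A$, and the projection formula gives the claim. In
general $p$ is a homomorphism with connected kernel followed by an isogeny. Pullback by the isogeny is injective
on the cohomology of $M$ and bijective on $H^1(\Osh)$. \epf

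\np
Applying the lemma to $A\to A/K(M)^0$, we see that a line bundle $M$ with nonzero cohomology satisfies
\begin{equation}\label{eq:module}
H^j(A,M)=H^{i(M)}(A,M)\cup H^{j-i(M)}(A,\Osh)\qquad\text{for } j\geq i(M).
\end{equation}

\bpoint{The basepoint-freeness threshold}\label{sec:beta}
Let $Z$ be an abelian variety and let $Q\in\NS(Z)_\QQ$ be ample. Choose an isogeny $g\colon Z'\to Z$ such that
$g^*Q$ is integral, and let $\Ish_{\ker g}$ be the ideal sheaf of its kernel. Put
$$h^1(Q)=\frac1{\deg g}\,h^1(Z',\Ish_{\ker g}\otimes M),$$
where $M$ is a general line bundle of class $g^*Q$. Call $Q$ {\em free} if $H^1(Z',\Ish_{\ker g}\otimes M)=0$ for
every $M$ of class $g^*Q$. Neither notion depends on $g$, by \eqref{eq:isogeny} and because any two isogenies
onto $Z$ are dominated by a third. In the language of \cite{JP}, $h^1(Q)$ is a value of the cohomological rank
function of the ideal $\Ish_0$ of the origin, and $Q$ is free if and only if $\Ish_0\langle Q\rangle$ is IT(0).

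\tpoint{Theorem}\label{thm:JP}
{\em (Jiang--Pareschi \cite[\S5 and \S8]{JP}; see also \cite{C}.)}
There is a real number $\beta(Q)>0$ such that, for rational $t>0$, we have $h^1(tQ)=0$ if and only if
$t\geq\beta(Q)$, and $tQ$ is free if and only if $t>\beta(Q)$.

\np
Clearly $\beta(tQ)=\beta(Q)/t$. If $Q$ is integral we may take $g$ to be the identity. This shows that
$\beta(Q)\leq1$, with equality exactly when the line bundles of class $Q$ have base points.

\np
In the last section we use one further result.

\tpoint{Theorem}\label{thm:Pareschi}
{\em (Pareschi \cite[Theorem 2.1]{P}.)}
Let $E$ be a vector bundle and $\Theta$ an ample line bundle on an abelian variety $Z$. If
$H^j(Z,E\otimes\Theta^{-1}\otimes\alpha)=0$ for all $j>0$ and all $\alpha\in\widehat Z$, then $E$ is globally
generated.

\section{Restriction to subtori}

\np
In this section $\Lsh$ is a nondegenerate line bundle of index $q$ on a complex torus $A$, and $B\subset A$ is a
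subtorus. We write $\Lsh_B=\Lsh|_B$ and $\pi\colon A\to Z=A/B$. For $a\in A$ let
$$\res_a\colon H^q(A,\Lsh)\longrightarrow H^q(B+a,\Lsh|_{B+a})$$
be the restriction map.

\bpoint{Key Lemma}
The space $V_B$ contains a subspace of dimension $i(\Lsh_B)+r(\Lsh_B)$ on which $H_\Lsh$ is negative
semidefinite. That subspace meets trivially a subspace of codimension $q$ in $V_A$ on which $H_\Lsh$ is positive
definite. Therefore
\begin{equation}\label{eq:ineq}
i(\Lsh_B)+r(\Lsh_B)\leq q.
\end{equation}
In the case of equality, the maps $\res_a$ are the evaluation maps of a vector bundle.

\tpoint{Lemma}\label{lem:key}
Suppose that equality holds in \eqref{eq:ineq}. Let $S\subset Z$ be the set of points $z$ such that $\Lsh$ has
nonzero cohomology on $\pi^{-1}(z)$.
\begin{enumerate}
\item $S$ is a nonempty closed submanifold of $Z$. If $\Lsh_B$ is nondegenerate then $S=Z$.
\item $R^j\pi_*\Lsh=0$ for $j\neq q$, and $E:=R^q\pi_*\Lsh$ is a vector bundle on $S$ with fibres
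$H^q(\pi^{-1}(z),\Lsh)$.
\item $H^0(S,E)=H^q(A,\Lsh)$ and $H^j(S,E)=0$ for $j>0$. If $\pi(a)\in S$ then $\res_a$ is evaluation of
sections of $E$ at $\pi(a)$.
\end{enumerate}
In particular $\res_a\neq0$ for some $a$.

\bpf
Put $T=K(\Lsh_B)^0$ and $r=\dim T$. The form $H_\Lsh$ pairs $V_T$ trivially with $V_B$, and in particular with
itself. So there is a map
$$\psi\colon A\longrightarrow\widehat T,\qquad a\mapsto(t_a^*\Lsh)|_T=\Lsh|_T\otimes\varphi_\Lsh(a)|_T,$$
and it is constant on the cosets of $B$. Both $\varphi_\Lsh$ and $\widehat A\to\widehat T$ are surjective
homomorphisms, so $\psi$ is a surjective submersion. By \S\ref{sec:coh} we have $\pi^{-1}(S)=\psi^{-1}(0)$. This
proves ({\em a}).

\np
Factor $\pi$ as $A\xrightarrow{\pi_1}A/T\xrightarrow{\pi_2}Z$. The map $\psi$ descends to a submersion $\psi_1$
on $A/T$; put $S_1=\psi_1^{-1}(0)=\pi_2^{-1}(S)$. Over a small open set $O\subset A/T$ the map $\pi_1$ is the
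projection $T\times O\to O$, and $\Lsh$ is the pullback of the Poincar\'e bundle by $\mathrm{id}\times\psi_1$. By
\S\ref{sec:coh} and flat base change, $R^j\pi_{1*}\Lsh$ is zero for $j\neq r$, and $R^r\pi_{1*}\Lsh$ is a line
bundle $M$ on $S_1$.

\np
The top direct image commutes with restriction to $S_1$, and over $S_1$ the bundle $\Lsh$ is trivial along the
fibres of $\pi_1$. It follows that $\pi_1^*M$ is isomorphic to the restriction of $\Lsh$ to $\pi_1^{-1}(S_1)$.
Hence on each fibre of $S_1\to S$, which is a translate of $B/T$, the Hermitian form of $M$ is the one induced by
$H_{\Lsh_B}$. This form is nondegenerate of index $i(\Lsh_B)=q-r$. By Grauert's theorem $R^j\pi_{2*}M$ is zero
for $j\neq q-r$, and is a vector bundle on $S$ for $j=q-r$. Composing direct images gives ({\em b}), apart from
the description of the fibres. That description follows from base change, since $\Lsh$ has no cohomology above
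degree $q$ on any fibre of $\pi$.

\np
Part ({\em c}) is the Leray spectral sequence, together with the fact that $\Lsh$ has cohomology only in degree
$q$. Finally $H^0(S,E)\neq0$, and a nonzero section of a vector bundle on a manifold is nonzero at some point.
\epf

\bpoint{The complementary subtorus}\label{sec:complement}
For the rest of this section assume that $\Lsh_B$ is nondegenerate of index $q$. Let $Y$ be the identity
component of the kernel of $A\xrightarrow{\varphi_\Lsh}\widehat A\to\widehat B$, and put $N=\Lsh|_Y$. Then $V_Y$
is the orthogonal complement of $V_B$ for $H_\Lsh$, and also for $\omega:=\operatorname{Im}H_\Lsh$. Thus
$V_A=V_B\oplus V_Y$. All $q$ negative directions are accounted for by $V_B$, so $H_N$ is positive definite and
$N$ is ample.

\np
The addition map $m\colon B\times Y\to A$ and the projection $f\colon Y\to Z$ are isogenies, and
$\ker f=K:=B\cap Y$. We have
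\begin{equation}\label{eq:split}
m^*\Lsh\cong\Lsh_B\boxtimes N,
\end{equation}
because the two sides have the same Hermitian form and agree on $B\times0$ and on $0\times Y$. The map $m$
identifies $B\times Y$ with $A\times_ZY$. So, with $W=H^q(B,\Lsh_B)$, flat base change gives
\begin{equation}\label{eq:pullE}
f^*E\cong W\otimes N.
\end{equation}
Let $P\in\NS(Z)_\QQ$ be the class with $f^*P=H_N$.

\tpoint{Proposition}\label{prop:zero}
For $y\in Y$, the map $\res_y$ is zero if and only if $y$ is a base point of $N$.

\bpf
By \eqref{eq:isogeny} and \eqref{eq:split}, $m^*$ embeds $H^q(A,\Lsh)$ as a nonzero subspace
$G\subset W\otimes H^0(Y,N)$, and $\res_y$ is the restriction to $G$ of $1\otimes\ev_y$. Let
$U\subset H^0(Y,N)$ be the smallest subspace with $G\subset W\otimes U$. Then $\res_y=0$ if and only if every
section in $U$ vanishes at $y$. It remains to show that $U=H^0(Y,N)$.

\np
Let $u\in K(N)$ and lift it to $\tilde u\in V_Y$. The functional $\omega(\tilde u,\cdot)$ is integral on
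$\Lambda_Y=\Lambda_A\cap V_Y$. This sublattice is a direct summand of $\Lambda_A$, so the functional extends to
an integral functional on $\Lambda_A$. Write the extension as $\omega(v,\cdot)$ with $v\in V_A$. Then
$\tilde b=v-\tilde u$ is orthogonal to $V_Y$, so it lies in $V_B$. Its image $b\in B$ satisfies
$b+u\in K(\Lsh)$. Also $b\in K(\Lsh_B)$, because $\omega(\tilde b,\cdot)$ and $\omega(v,\cdot)$ agree on $V_B$.

\np
Choose isomorphisms $t_b^*\Lsh_B\cong\Lsh_B$ and $t_u^*N\cong N$. Their external product is, up to a scalar, the
pullback of an isomorphism $t_{b+u}^*\Lsh\cong\Lsh$. Hence $G$ is stable under the resulting automorphism
$g_b\otimes g_u$ of $W\otimes H^0(Y,N)$. By minimality, $U$ is stable under $g_u$. As $u$ was arbitrary, $U$ is a
nonzero subrepresentation for the theta group of $N$, and so $U=H^0(Y,N)$. \epf

\tpoint{Proposition}\label{prop:rank}
The map $\res_a$ is surjective for all $a$ if and only if $P$ is free. For general $a$ its cokernel has dimension
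$h(\Lsh_B)\,h^1(P)$.

\bpf
Since $A=B+Y$, we may take $a=y\in Y$. Let $c(y)$ be the dimension of the cokernel of $\res_y$. Lemma
\ref{lem:key} gives $H^1(Z,E)=0$, and therefore
$$c(y)=h^1(Z,\Ish_{f(y)}\otimes E).$$

\np
The subtorus $\varphi_\Lsh(Y)$ lies in $\ker(\widehat A\to\widehat B)=\pi^*\widehat Z$, and the two have the same
dimension, so they are equal. For each $\eta\in\ker\widehat f$ choose $y_\eta\in Y$ with
$\varphi_\Lsh(y_\eta)=\pi^*\eta$. Then
$$E\otimes\eta\cong R^q\pi_*(t_{y_\eta}^*\Lsh)\cong t_{f(y_\eta)}^*E,$$
so that $h^1(Z,\Ish_{f(y)}\otimes E\otimes\eta)=c(y+y_\eta)$.

\np
Now apply \eqref{eq:isogeny} to $\Ish_{f(y)}\otimes E$. By \eqref{eq:pullE} its pullback to $Y$ is
$W\otimes\Ish_{K+y}\otimes N$. After translating by $y$ we obtain
\begin{equation}\label{eq:corank}
h(\Lsh_B)\cdot h^1(Y,\Ish_K\otimes t_y^*N)=\sum_{\eta\in\ker\widehat f}c(y+y_\eta).
\end{equation}
As $y$ varies, $t_y^*N$ runs through all line bundles of class $f^*P$. So the left side vanishes for all $y$ if
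and only if $P$ is free, while the right side vanishes for all $y$ if and only if $c$ is identically zero. For
general $y$, each of the $\deg f$ terms on the right is the general value of $c$. This gives the second
statement. \epf

\tpoint{Proposition}\label{prop:integral}
If $e$ is the exponent of $K(\Lsh_B)$, then $eP$ is an integral class. Consequently $\beta(P)\leq e$.

\bpf
For $u\in Y$ the bundle $\varphi_\Lsh(u)$ is trivial on $B$. Hence $K=B\cap Y$ is contained in $K(\Lsh_B)$, and
$eK=0$. Use $f$ to identify $V_Z$ with $V_Y$. Then $\Lambda_Z$ is the projection of $\Lambda_A$ to $V_Y$ along
$V_B$, and $\Lambda_Z/\Lambda_Y\cong K$. Let $u,u'\in\Lambda_Z$, and write $u'=\lambda-b$ with
$\lambda\in\Lambda_A$ and $b\in V_B$. Since $eu\in\Lambda_Y\subset\Lambda_A$ and $eu$ is orthogonal to $b$,
$$e\,\omega(u,u')=\omega(eu,\lambda)\in\ZZ.$$
So $eP$ is integral, and $\beta(P)=e\,\beta(eP)\leq e$ by \S\ref{sec:beta}. \epf

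\bpoint{Relation with existing results}
For the diagonal in $X\times X$ and two ample bundles, $E$ is the skew Pontryagin product which Pareschi \cite{P}
used to study multiplication of sections. Grieve \cite{G} considered the corresponding bundle for additive pairs
and proved its asymptotic global generation. Formula \eqref{eq:pullE} shows that $E$ is semi-homogeneous in the
sense of Mukai \cite{Mu}. For two powers of one ample line bundle, Proposition \ref{prop:rank} amounts to the
formula of Jiang and Pareschi \cite[\S8]{JP}, which they obtain with the Fourier--Mukai transform. The point
that allows us to pass to higher cohomology is that additivity of the indices makes the complement of the
diagonal positive definite.

\section{Proof of Theorem I and corollaries}

\bpoint{Reduction to the lowest degree}
Let $A=\prod_jX/K(L_j)^0$ and let $p\colon X^k\to A$ be the projection. By \S\ref{sec:coh} we have
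$L_1\boxtimes\cdots\boxtimes L_k=p^*\Lsh$, where $\Lsh$ is nondegenerate of index $q=\sum i(L_j)$. Put
$B=p(\Delta)$. The induced map $p_0\colon X\to B$ has kernel of dimension $r_0$, and $p_0^*\Lsh_B=L$. Therefore
\begin{equation}\label{eq:indices}
i(\Lsh_B)=i(L),\qquad r(\Lsh_B)=r(L)-r_0.
\end{equation}

\np
Under the K\"unneth isomorphism, a cup product is restriction to the diagonal. By Lemma \ref{lem:LH} the
lowest-degree classes of the $L_j$ are pulled back from the factors of $A$. So the image of their cup product is
$p_0^*(\operatorname{im}\res_a)$, where $a=p(x)$ and we identify $B+a$ with $B$. Now use \eqref{eq:module} for
each translate of $L_j$, and the fact that $H^*(X,\Osh)$ is generated in degree one. We find that
\begin{equation}\label{eq:image}
\operatorname{im}\cup_x=p_0^*(\operatorname{im}\res_a)\cup H^{d-q}(X,\Osh).
\end{equation}

\bpoint{Proof that \eqref{eq:criterion} is necessary}
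Suppose that $\cup_x\neq0$. Its target is then nonzero, so $d\leq i(L)+r(L)$. By \eqref{eq:image} we have
$\res_a\neq0$. The target of $\res_a$ is therefore nonzero as well, so $q\leq i(\Lsh_B)+r(\Lsh_B)$. The opposite
inequality is \eqref{eq:ineq}. Hence equality holds, and by \eqref{eq:indices} this is the equality in
\eqref{eq:criterion}. \epf

\bpoint{Proof that \eqref{eq:criterion} is sufficient}
Suppose that \eqref{eq:criterion} holds. Then equality holds in \eqref{eq:ineq}, and Lemma \ref{lem:key} provides
a point $a=p(x)$ and a nonzero class $c$ in the image of $\res_a$. We also have $0\leq d-q\leq r_0$. Let $U$ be a
complement to $p_0^*H^1(B,\Osh)$ in $H^1(X,\Osh)$. It has dimension $r_0$, so $\bigwedge^{d-q}U$ contains a
nonzero element $u$. By Lemma \ref{lem:LH} the class $p_0^*c\cup u$ is nonzero, and by \eqref{eq:image} it lies
in the image of $\cup_x$. \epf

\bpoint{Corollaries}

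\tpoint{Corollary}\label{cor:sub}
If $(L_1,\ldots,L_k)$ is additive, then so is every subcollection with at least two members.

\bpf
Let $I$ be the index set of a proper subcollection, and put $L_I=\bigotimes_{j\in I}L_j$. By Theorem I some
$\cup_x$ is nonzero. It factors through the cup product of the bundles indexed by $I$, which is therefore
nonzero. Theorem I gives
$$i(L_I)+r(L_I)=\sum_{j\in I}i(L_j).$$
The cup product of $\bigotimes_{j\in I}t_{x_j}^*L_j$ with the remaining bundles is nonzero too. A second
application of Theorem I, again with $r_0=0$, gives
$$i(L)=i(L_I)+\sum_{j\notin I}i(L_j).$$
Thus $i(L_I)=\sum_{j\in I}i(L_j)$ and $r(L_I)=0$. \epf

\tpoint{Corollary}\label{cor:projective}
A complex torus which carries an additive collection is projective.

\bpf
Apply \S\ref{sec:complement} to $\Delta\subset X^k$. The torus $Y$ carries the ample bundle $N$, and it is
isogenous to $X^{k-1}$. \epf

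\section{Proofs of Theorems II, III and IV}

\bpoint{Setup}
Let $(L_1,\ldots,L_k)$ be additive, and take
$$A=X^k,\qquad \Lsh=L_1\boxtimes\cdots\boxtimes L_k,\qquad B=\Delta.$$
Then $\Lsh_B=L$ is nondegenerate and has the same index as $\Lsh$, so \S\ref{sec:complement} applies. The objects
$Y$, $N$ and $P$ defined there are those of the introduction, and $\cup_x$ is identified with $\res_x$. Replacing
each $L_j$ by $L_j^n$ leaves $Y$ unchanged, and replaces $N$ by $N^n$ and $P$ by $nP$.

\np
To check \eqref{eq:harmonic}, regard $H_j=H_{L_j}$ as an invertible Hermitian matrix. A tangent vector to $Y$ has
the form $(H_1^{-1}w,-H_2^{-1}w)$. Its image in $V_Z=V_X$ is $(H_1^{-1}+H_2^{-1})w$, and the value of $H_N$ on it
is $w^*(H_1^{-1}+H_2^{-1})w$. This is \eqref{eq:harmonic}.

\bpoint{Proof of Theorem II}
Part ({\em a}) is \S\ref{sec:complement} together with Proposition \ref{prop:zero}. Part ({\em b}) follows,
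because $N^n$ has no base points for $n\geq2$. \epf

\bpoint{Proof of Theorem III}
Apply Proposition \ref{prop:rank} to $\Lsh^n$. The cup product is surjective for all $x$ if and only if $nP$ is
free, and it is surjective for general $x$ if and only if $h^1(nP)=0$. By Theorem \ref{thm:JP} these conditions
are $n>\beta(P)$ and $n\geq\beta(P)$ respectively. \epf

\bpoint{Proof of Theorem IV}
Proposition \ref{prop:integral} gives $\beta(P)\leq e(L)$, so part ({\em a}) follows from Theorem III.

\np
For part ({\em b}), let $C$ be an elliptic curve and let $X=C\times C$. Multiplying the principal polarization of
$C$ by a symmetric integer $2\times2$ matrix gives a class in $\NS(X)$. For an integer $a\geq1$ choose $L_1$ and
$L_2$ with matrices
$$M_1=\begin{pmatrix}0&1\\1&-a\end{pmatrix},\qquad M_2=\begin{pmatrix}-a&-1\\-1&0\end{pmatrix}.$$
Both have determinant $-1$, and hence index one. Their sum is $-aI$, which has index two. So the pair is
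additive, $K(L)$ is the $a$-torsion subgroup of $X$, and $e(L)=a$. Moreover
$$M_1^{-1}+M_2^{-1}=\begin{pmatrix}a&1\\1&0\end{pmatrix}+\begin{pmatrix}0&-1\\-1&a\end{pmatrix}=aI.$$
By \eqref{eq:harmonic}, $aP$ is the product principal polarization. This polarization has base points, so
$\beta(aP)=1$ and $\beta(P)=a$. Theorem III now shows that both bounds in ({\em a}) are attained. \epf

\np
{\bf Remark.} In this example the source and target of the cup product of the $n$-th powers have dimensions $n^4$
and $a^2n^2$. For $n<a$ the map is therefore never surjective, although it is always nonzero once $n\geq2$. For
$a=n=1$ the bundle $N$ is a principal polarization, and $\cup_y$ vanishes exactly along its theta divisor. So the
bound in Theorem II({\em b}) is sharp as well.

\section{Uniform bounds and proof of Theorem V}

\bpoint{Proof that ({\em b}) implies ({\em a})}
An abelian variety of Picard number one is simple, so there are no nonzero homomorphisms between the factors in
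({\em b}). Hence $V_X=\bigoplus_sV_s$ and $\NS(X)_\QQ=\bigoplus_s\QQ\,\theta_s$, where $\theta_s$ is positive
definite on $V_s$ and has the sum of the other summands as its radical. Scale the $\theta_s$ so that they lie in
$\NS(X)$, and let $\Theta$ be an ample line bundle of class $\sum\theta_s$. Choose an integer $D\geq1$ with
$$D\cdot\NS(X)\subset\bigoplus_s\ZZ\,\theta_s.$$

\np
Let $(L_1,L_2)$ be an additive pair, with classes $\sum a_s\theta_s$ and $\sum b_s\theta_s$. Nondegeneracy gives
$|a_s|\geq1/D$ and $|b_s|\geq1/D$. By \eqref{eq:harmonic} we have $P=\sum c_s\theta_s$ with
$c_s^{-1}=a_s^{-1}+b_s^{-1}$. Since $P$ is ample, $0<c_s^{-1}\leq2D$. So $nP-\sum\theta_s$ is ample for
$n=2D+1$.

\np
Let $E$ be the bundle of Lemma \ref{lem:key} for the pair $(L_1^n,L_2^n)$, and let $\alpha\in\widehat X$. By
\eqref{eq:pullE}, $f^*(E\otimes\Theta^{-1}\otimes\alpha)$ is a direct sum of copies of an ample line bundle. By
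\eqref{eq:isogeny}, $E\otimes\Theta^{-1}\otimes\alpha$ has no higher cohomology. Theorem \ref{thm:Pareschi} shows
that $E$ is globally generated, which means that every $\cup_x$ is surjective. The integer $n$ depends only on
$X$. \epf

\bpoint{Proof that ({\em a}) implies ({\em b})}
Suppose that ({\em b}) fails. By Poincar\'e reducibility there is an isogeny $g\colon X\to X'\times X''$ in which
either $X'$ is simple of Picard number at least two, or $X'$ is the square of a simple abelian variety. We claim
that $X'$ has a polarization $\theta'$ and a $\theta'$-self-adjoint endomorphism $u$ such that $F=\QQ[u]$ is a
field different from $\QQ$.

\np
In the first case fix any polarization. The self-adjoint elements of $\End(X')_\QQ$ form a space isomorphic to
$\NS(X')_\QQ$, so one of them is not a scalar. It generates a field because $\End(X')_\QQ$ is a division algebra.
In the second case take the product of a polarization with itself, and
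$u=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. This proves the claim.

\np
Since $u$ is self-adjoint its eigenvalues are real, so $F$ is totally real. By Dirichlet's theorem the order
$F\cap\End(X')$ has a unit of infinite order. Let $\epsilon$ be the square of such a unit. It is a self-adjoint
automorphism of $X'$. Its eigenvalues $\epsilon_s$ on $V_{X'}$ are positive, have product one, and are not all
equal to one. For $t\geq1$ the form $\theta_t(v,w)=\theta'(\epsilon^tv,w)$ is a polarization of $X'$, and
$$h(\theta_t)=h(\theta'),\qquad h(\theta'+\theta_t)=h(\theta')\prod_s(1+\epsilon_s^t).$$

\np
Fix a polarization $\theta''$ of $X''$, and let $L_1$ and $L_2$ have classes $g^*(\theta'\oplus\theta'')$ and
$g^*(\theta_t\oplus\theta'')$. These bundles are ample, so the pair is additive. For any fixed $n$, the number
$h(L_1^n)h(L_2^n)$ is independent of $t$, whereas $h(L_1^n\otimes L_2^n)$ tends to infinity with $t$. For large
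$t$ the cup product of $(L_1^n,L_2^n)$ cannot be surjective. So ({\em a}) fails. \epf

\np
The proof above uses ample pairs. The same failure occurs in higher cohomology, even on simple abelian surfaces.

\tpoint{Example}
Let $(X,\theta)$ be a polarized abelian surface with a self-adjoint endomorphism $\delta$ such that $\delta^2$ is
a positive nonsquare integer $\ell$. Let $\epsilon\neq1$ be a totally positive unit of $\ZZ[\delta]$, and choose
the embedding in $\mathbf R$ for which $\epsilon>1$ and the sign of $\delta$ for which $\delta>0$. For $t\geq1$
let $L_1$ and $L_2$ have the forms
$$\theta(\delta\epsilon^{-t}v,w)\qquad\text{and}\qquad-\theta(\delta\epsilon^{t}v,w).$$
Each has index one, and $h(L_j)=\ell\,h(\theta)$. Their sum is $-\sqrt\ell\,(\epsilon^t-\epsilon^{-t})\,\theta$,
which has index two. So the pair is additive, and $h(L)=\ell\,(\epsilon^t-\epsilon^{-t})^2h(\theta)$. The map
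$H^1\otimes H^1\to H^2$ for the $n$-th powers can be surjective only if
$$n\geq\frac{\epsilon^t-\epsilon^{-t}}{\sqrt{\ell\,h(\theta)}},$$
and this bound grows exponentially with $t$.

\bpoint{Comments}

\np
{\bf 1.} For $L_1=\Theta^m$ and $L_2=\Theta^n$ with $\Theta$ ample, \eqref{eq:harmonic} gives
$P=\frac{mn}{m+n}H_\Theta$. Theorem III then says that multiplication is surjective for all translates exactly
when $(\frac1m+\frac1n)\beta(\Theta)<1$. This is the criterion of \cite{JP}, and it contains the theorem of
Mumford and Koizumi.

\np
{\bf 2.} Propositions \ref{prop:zero}, \ref{prop:rank} and \ref{prop:integral} hold for any subtorus on which
$\Lsh$ remains nondegenerate of the same index. They therefore also give the exact conditions under which higher
cohomology classes extend from the translates of such a subtorus, together with the bound $e(\Lsh_B)+1$.

\end{document}
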